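\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\RX}{\left]-\infty,+\infty\right]}
\newcommand{\To}{\rightrightarrows}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\prox}{Prox}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Multi-marginal maximality and conjugacy\\ by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
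Bartz, Bauschke, Phan and Wang extended Minty's criterion and Moreau's
decompositions to $N$ marginals. We give short proofs of their theorems in an
arbitrary real Hilbert space. Our main observation is that the gap in the
splitting inequality becomes separable once a quadratic penalty on the sum of the
variables is added. The minimizer is then the tuple of proximal points, and the
minimum value is the defect in Moreau's decomposition. The criteria for
maximality, conjugacy and uniqueness are read off from this formula. As an
application, we obtain a direct proof of the known smoothness criterion, which
remains valid in infinite dimensions.
\end{abstract}

\section{Introduction}

In multi-marginal optimal transport, Kellerer's duality theorem~\cite{Kel} places
optimal plans on sets where the cost agrees with a sum of potentials, one for each
marginal. With two marginals and the inner product as the cost, such a set lies in
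the graph of a subdifferential, and the theorems of Minty~\cite{Min} and
Moreau~\cite{Mor} describe that graph. We are concerned with their counterparts
for more marginals.

Throughout, $H$ is a real Hilbert space, $q=\frac12\|\cdot\|^2$, $N\geq2$,
$I=\{1,\ldots,N\}$ and $X=H^N$. For $x\in X$ and $K\subseteq I$ we write
\[
c(x)=\sum_{i<j}\scal{x_i}{x_j},\qquad
S_Kx=\sum_{i\in K}x_i,\qquad S=S_I,\qquad K'=I\setminus K.
\]
The linear mapping $S:X\to H$ is onto, and its kernel is $\Delta^\perp$, where
$\Delta$ is the diagonal of $X$.

\begin{definition}[splitting and conjugate tuples]
Let $f_1,\ldots,f_N:H\to\RX$ be proper, and put
$(\bigoplus_i f_i)(x)=\sum_i f_i(x_i)$. The tuple $(f_1,\ldots,f_N)$ is a
\emph{$c$-splitting tuple} of $\Gamma\subseteq X$ if $c\leq\bigoplus_i f_i$ on
$X$, with equality on $\Gamma$. If equality holds nowhere else, then $\Gamma$ is
the \emph{$c$-splitting set generated} by the tuple. The tuple is
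\emph{$c$-conjugate} if $f_i=(\bigoplus_{j\neq i}f_j)^c$ for all $i\in I$, where
\[
\Big(\bigoplus_{j\neq i}f_j\Big)^c(a)
=\sup_{x\in X,\ x_i=a}\Big(c(x)-\sum_{j\neq i}f_j(x_j)\Big).
\]
\end{definition}

The last function is the supremum of a nonempty family of continuous affine
functions of $a$. Hence it is convex, lower semicontinuous and nowhere $-\infty$.

\begin{definition}[$c$-monotonicity]
A set $\Gamma\subseteq X$ is \emph{$c$-cyclically monotone} if
\[
\sum_{k=1}^n c\big(x_1^{\sigma_1(k)},\ldots,x_N^{\sigma_N(k)}\big)
\leq\sum_{k=1}^n c(x^k)
\]
for all $n\geq2$, all $x^1,\ldots,x^n\in\Gamma$ and all permutations
$\sigma_1,\ldots,\sigma_N$ of $\{1,\ldots,n\}$. It is \emph{$c$-monotone} if this
holds for $n=2$. In both cases, maximality refers to inclusion.
\end{definition}

The main result of Bartz, Bauschke, Phan and Wang comes in two parts: Minty type
criteria for $c$-monotone sets \cite[Theorem~2.5]{BBPW}, and Moreau type criteria
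for $c$-splitting sets, which also yield conjugacy and uniqueness of the
potentials \cite[Theorem~4.3]{BBPW}. The second part is proved there from the
first, from a theorem on Moreau envelopes \cite[Theorem~4.1]{BBPW}, and from an
inductive construction of $c$-conjugate tuples (see~\cite{GS}). Later work of
Lim~\cite{Lim} and of Lim, Nam and Sohn~\cite{LNS} quotes and builds on these
results; we know of no other proof of them.

We prove both parts. For the first we use the ingredients of~\cite{BBPW} in a
shorter arrangement. The substantial simplification is in the second, where one
algebraic identity, \eqref{e:square} below, takes over the work of the three tools
just listed. The idea behind it, coupling each variable to a common auxiliary
point, is familiar in optimal transport. It appears as coupling to the sum in
Knott and Smith~\cite{KS} and R\"uschendorf and Uckelmann~\cite{RU}, and through
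barycenters in Agueh and Carlier~\cite{AC}. It is also the mechanism of Toland's
duality~\cite{Tol}, a form of which is used in \cite[Theorem~4.6]{BBPW} and
\cite[Lemma~2.1]{Lim}. What we add is the observation that the minimizer and the
minimum value for each \emph{fixed} auxiliary point give the whole theorem.

Section~\ref{s:minty} treats $c$-monotone sets. Section~\ref{s:split} treats
$c$-splitting sets and ends with the smoothness criterion. Section~\ref{s:rem}
discusses the hypotheses and compares the proofs.

We close this section with notation and two classical facts; our reference
is~\cite{BC}. A mapping $A:H\To H$ is \emph{monotone} if $\scal{x-a}{u-b}\geq0$
for all $(x,u),(a,b)\in\gra A$. Its \emph{resolvent} $J_A=(\Id+A)^{-1}$ satisfies
\begin{equation}\label{e:res}
\gra J_A=\{(a+b,a)\mid(a,b)\in\gra A\},
\end{equation}
so $\gra A\subseteq\gra B$ if and only if $\gra J_A\subseteq\gra J_B$. A mapping
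$T$ is \emph{firmly nonexpansive} if
$\|Ts-Tt\|^2+\|(s-Ts)-(t-Tt)\|^2\leq\|s-t\|^2$ on its domain. We denote by $f^*$
the Fenchel conjugate of $f$, by $\partial f$ its subdifferential, which is
monotone, and by $e_f(s)=\inf_a(f(a)+q(s-a))$ its Moreau envelope.

\begin{fact}[Moreau]\label{f:moreau}
{\rm(See \cite[Propositions~12.15, 12.30, 14.1 and~16.44, Remark~14.4 and
Theorem~13.37]{BC}.)} Let $f$ be a proper lower semicontinuous convex function on
a real Hilbert space.
\begin{enumerate}
\item\label{m:min} For every $s$, the function $f+q-\scal{s}{\cdot}$ has a unique
minimizer $\prox_fs$, and its minimum value is $-(f+q)^*(s)=-e_{f^*}(s)$.
\item\label{m:grad} $\prox_f=J_{\partial f}=\nabla e_{f^*}$.
\item\label{m:bi} $f^{**}=f$.
\end{enumerate}
\end{fact}

In particular, for two such functions,
\begin{equation}\label{e:const}
\prox_h=\prox_f\quad\Longrightarrow\quad h=f+\rho\ \text{ for some }\rho\in\RR.
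\end{equation}
Indeed, $(h+q)^*$ and $(f+q)^*$ have the same gradient. They therefore differ by a
constant, and so do their conjugates $h+q$ and $f+q$.

\begin{fact}[Minty]\label{f:minty}
A monotone mapping $A:H\To H$ is maximally monotone if and only if $\dom J_A=H$.
\end{fact}

Since Theorem~\ref{t:minty} below contains this fact when $N=2$, we include a
proof. The ``only if'' part follows Simons and Z\u{a}linescu~\cite{SZ} (see also
\cite[Theorem~21.1]{BC}) and uses Fitzpatrick's function~\cite{Fit}. That part is
not needed in Section~\ref{s:split}.

\begin{proof}
Suppose that $\dom J_A=H$ and that $\gra A\cup\{(x,u)\}$ is monotone. Choose
$(a,b)\in\gra A$ with $a+b=x+u$. Then $0\leq\scal{x-a}{u-b}=-\|x-a\|^2$, so
$(x,u)=(a,b)$.

Conversely, let $A$ be maximally monotone, so that $\gra A\neq\varnothing$, and put
\[
F(x,u)=\scal{x}{u}-\inf_{(a,b)\in\gra A}\scal{x-a}{u-b}.
\]
The infimum is zero on $\gra A$ and negative elsewhere. Thus $F$ is proper, and it
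is a supremum of continuous affine functions on $H\times H$. Given $s\in H$, let
$(x,u)=\prox_F(s,s)$, so that $(s-x,s-u)\in\partial F(x,u)$. Since
$F(x,u)\geq\scal{x}{u}$, every $(a,b)\in\gra A$ satisfies
\[
\scal{a}{b}=F(a,b)\geq\scal{x}{u}+\scal{s-x}{a-x}+\scal{s-u}{b-u},
\]
which rearranges to $\scal{a-(s-u)}{b-(s-x)}\geq\|s-x-u\|^2$. By maximality,
$(s-u,s-x)\in\gra A$. Taking this point for $(a,b)$ gives $s=x+u$. Hence
$(x,u)\in\gra A$ and $s\in\dom J_A$.
\end{proof}

\section{Minty type criteria via the sum mapping}\label{s:minty}

For $\Gamma\subseteq X$ and $\varnothing\neq K\subsetneq I$, define $A_K:H\To H$ by
\[
\gra A_K=\{(S_Kx,S_{K'}x)\mid x\in\Gamma\},
\]
and write $A_i=A_{\{i\}}$. By~\eqref{e:res},
\begin{equation}\label{e:JK}
\gra J_{A_K}=\{(Sx,S_Kx)\mid x\in\Gamma\}.
\end{equation}
All of these resolvents thus have the domain $S(\Gamma)$. We will compare every
criterion directly with the condition $S(\Gamma)=H$. The one computation that we
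need is that of \cite[Lemma~2.3 and Corollary~2.4]{BBPW}.

\begin{lemma}\label{l:swap}
Let $\Gamma$ be $c$-monotone. Then every $A_K$ is monotone, and
\begin{equation}\label{e:firm}
\|S_K(x-y)\|^2+\|S_{K'}(x-y)\|^2\leq\|S(x-y)\|^2\qquad(x,y\in\Gamma).
\end{equation}
In particular, $S$ is injective on $\Gamma$.
\end{lemma}

\begin{proof}
Exchange the $K$-coordinates of $x$ and $y$. The pairs of indices within $K$ or
within $K'$ contribute to $c(x)+c(y)$ as before, so this sum decreases by exactly
$\scal{S_K(x-y)}{S_{K'}(x-y)}$. By $c$-monotonicity, this number is nonnegative.
Hence $A_K$ is monotone, and \eqref{e:firm} follows from $S=S_K+S_{K'}$.
Injectivity follows from \eqref{e:firm} with $K=\{i\}$, $i\in I$.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.5]{BBPW}}]\label{t:minty}
For a $c$-monotone set $\Gamma\subseteq X$, with $K$ ranging over the nonempty
proper subsets of $I$, the following are equivalent:
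\begin{enumerate}
\item\label{a:all} every $A_K$ is maximally monotone;
\item\label{a:some} some $A_K$ is maximally monotone;
\item\label{a:delta} $\Gamma+\Delta^\perp=X$;
\item\label{a:id} $J_{A_1}+\cdots+J_{A_N}=\Id$;
\item\label{a:firm} every $J_{A_K}$ is firmly nonexpansive, has domain $H$, and
equals $\sum_{i\in K}J_{A_i}$;
\item\label{a:onto} $S(\Gamma)=H$.
\end{enumerate}
They imply that $\Gamma$ is maximally $c$-monotone.
\end{theorem}

\begin{proof}
Let $\gamma:S(\Gamma)\to\Gamma$ be the inverse of $S|_\Gamma$. By~\eqref{e:JK},
$J_{A_K}=S_K\circ\gamma$. This mapping is firmly nonexpansive by~\eqref{e:firm}
and equals $\sum_{i\in K}J_{A_i}$, while
$\sum_{i\in I}J_{A_i}=S\circ\gamma=\Id|_{S(\Gamma)}$. So \ref{a:id} and
\ref{a:firm} are each equivalent to \ref{a:onto}. The same holds for \ref{a:all}
and \ref{a:some} by Fact~\ref{f:minty}, and for \ref{a:delta} because $S$ is onto
with kernel $\Delta^\perp$. Finally, under \ref{a:onto}, $S$ is injective on no
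proper superset of $\Gamma$, so no such set is $c$-monotone.
\end{proof}

\section{Moreau decompositions and $c$-conjugacy via a penalized gap}
\label{s:split}

In this section $f_1,\ldots,f_N:H\to\RX$ are proper, lower semicontinuous and
convex. We consider the \emph{gap} $D:X\to\RX$ and the \emph{defect} $E:H\to\RR$
given by
\[
D=\bigoplus_{i\in I}f_i-c,\qquad E=q-\sum_{i\in I}e_{f_i^*}.
\]

\begin{lemma}[completing the square]\label{l:key}
For every $s\in H$,
\begin{equation}\label{e:key}
E(s)=\min_{x\in X}\big(D(x)+q(s-Sx)\big),
\end{equation}
and the only minimizer is $(\prox_{f_1}s,\ldots,\prox_{f_N}s)$.
\end{lemma}

\begin{proof}
Since $q(Sx)=c(x)+\sum_iq(x_i)$, the cost cancels when we expand the square:
\begin{equation}\label{e:square}
D(x)+q(s-Sx)=q(s)+\sum_{i\in I}\big(f_i(x_i)+q(x_i)-\scal{s}{x_i}\big).
\end{equation}
Now minimize each summand by Fact~\ref{f:moreau}\ref{m:min}.
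\end{proof}

Suppose that $(f_1,\ldots,f_N)$ generates the $c$-splitting set $\Gamma$, that is,
$D\geq0$ and $\Gamma=\{D=0\}$. The function minimized in~\eqref{e:key} is then
nonnegative, and it vanishes exactly when $x\in\Gamma$ and $Sx=s$. Any such $x$
must be the minimizer. Therefore
\begin{align}
E(s)=0\quad&\Longleftrightarrow\quad s\in S(\Gamma),\label{e:zero}\\
x\in\Gamma\quad&\Longrightarrow\quad x_i=\prox_{f_i}(Sx)\ \text{ for all }i\in I.
\label{e:prox}
\end{align}
These two statements lead directly to the main theorem.

\begin{theorem}[{\cite[Theorem~4.3]{BBPW}}]\label{t:main}
Let $\Gamma\neq\varnothing$ be the $c$-splitting set generated by
$(f_1,\ldots,f_N)$. Each of the following is equivalent to $S(\Gamma)=H$:
\begin{enumerate}
\item\label{b:max} $A_i$ is maximally monotone for some $i\in I$;
\item\label{b:some} $A_i=\partial f_i$ for some $i\in I$;
\item\label{b:all} $A_i=\partial f_i$ for all $i\in I$;
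\item\label{b:prox} $\prox_{f_1}+\cdots+\prox_{f_N}=\Id$;
\item\label{b:env} $e_{f_1^*}+\cdots+e_{f_N^*}=q$.
\end{enumerate}
When they hold,
\begin{enumerate}[label={\rm(\Alph*)}]
\item\label{b:A} $\Gamma$ is maximally $c$-monotone and maximally $c$-cyclically
monotone;
\item\label{b:B} $(f_1,\ldots,f_N)$ is $c$-conjugate, and every $c$-conjugate
$c$-splitting tuple of $\Gamma$ has the form $(f_1+\rho_1,\ldots,f_N+\rho_N)$ with
real constants satisfying $\sum_i\rho_i=0$.
\end{enumerate}
\end{theorem}

The assumption $\Gamma\neq\varnothing$ is tacit in~\cite{BBPW} and cannot be
omitted; see Example~\ref{ex:empty}.

\begin{proof}
\ref{b:max}--\ref{b:all}: Fix $i\in I$. By \eqref{e:JK} and~\eqref{e:prox},
$J_{A_i}$ is the restriction of $J_{\partial f_i}=\prox_{f_i}$ to $S(\Gamma)$.
Hence $\gra A_i\subseteq\gra\partial f_i$, with equality if and only if
$S(\Gamma)=H$. As $\dom J_{\partial f_i}=H$, the mapping $\partial f_i$ is
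maximally monotone, so equality is also equivalent to the maximal monotonicity of
$A_i$.

\ref{b:prox} and \ref{b:env}: Assertion \ref{b:env} says that $E=0$, which by
\eqref{e:zero} means $S(\Gamma)=H$. Since $\nabla E=\Id-\sum_i\prox_{f_i}$,
assertion \ref{b:prox} says that $E$ is constant. This is the same condition,
because $E$ vanishes on the nonempty set $S(\Gamma)$.

From now on, let $S(\Gamma)=H$.

\ref{b:A}: Permuting coordinates among $x^1,\ldots,x^n\in\Gamma$ produces points
whose total cost is at most $\sum_{k,i}f_i(x_i^k)=\sum_kc(x^k)$. So $\Gamma$ is
$c$-cyclically monotone. Since $S$ is injective on $c$-monotone sets
(Lemma~\ref{l:swap}), no proper superset of $\Gamma$ is $c$-monotone.

\ref{b:B}: We begin with uniqueness. Let $(h_1,\ldots,h_N)$ be any $c$-splitting
tuple of $\Gamma$ made of proper lower semicontinuous convex functions; this
covers the $c$-conjugate ones. The set it generates contains $\Gamma$, so
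\eqref{e:prox}, applied to both tuples, gives $\prox_{h_i}=\prox_{f_i}$ on
$S(\Gamma)=H$. By~\eqref{e:const}, $h_i=f_i+\rho_i$, and evaluation at a point of
$\Gamma$ gives $\sum_i\rho_i=0$.

Conjugacy now follows from uniqueness. Fix $i\in I$, and take
$h_i=(\bigoplus_{j\neq i}f_j)^c$ and $h_j=f_j$ for $j\neq i$. Since $D\geq0$, we
have $h_i\leq f_i$. Thus $h_i$ is proper and
$c\leq\bigoplus_jh_j\leq\bigoplus_jf_j$, so the preceding paragraph applies. Here
$\rho_j=0$ for $j\neq i$. Hence $\rho_i=0$, that is, $h_i=f_i$.
\end{proof}

Formula~\eqref{e:key} also shows that, to prove $s\in S(\Gamma)$, it suffices to
find points with arbitrarily small gap whose sums are arbitrarily close to $s$.
This gives a smoothness criterion in any Hilbert space. The estimate in its proof
is the standard \v{S}mulian type argument that approximate subgradients are close
to a Fr\'echet derivative (see~\cite{AR}).

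\begin{theorem}[smoothness criterion]\label{t:smooth}
Suppose that $f_1=(\bigoplus_{j\neq1}f_j)^c$ and that $f_1$ is Fr\'echet
differentiable at every point of $\dom\partial f_1$. Then the $c$-splitting set
$\Gamma$ generated by $(f_1,\ldots,f_N)$ satisfies $S(\Gamma)=H$, and so all the
assertions of Theorem~\ref{t:main} hold.
\end{theorem}

\begin{proof}
The formula for $f_1$ gives $D\geq0$. Let $s\in H$ and $a=\prox_{f_1}s$. Then
$s-a\in\partial f_1(a)$, so $\nabla f_1(a)=s-a$. Given $\varepsilon>0$, choose
$0<\delta\leq1$ such that
\[
f_1(a+w)-f_1(a)\leq\scal{w}{s-a}+\varepsilon\delta\qquad(\|w\|\leq\delta).
\]
By the formula for $f_1$, there is $x\in X$ with $x_1=a$ and
$D(x)\leq\varepsilon\delta$. For $\|w\|\leq\delta$,
\begin{align*}
0\leq D(a+w,x_2,\ldots,x_N)&=D(x)+f_1(a+w)-f_1(a)-\scal{w}{Sx-a}\\
&\leq2\varepsilon\delta+\scal{w}{s-Sx}.
\end{align*}
Minimizing over $w$ gives $\|s-Sx\|\leq2\varepsilon$, so
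$0\leq E(s)\leq\varepsilon+2\varepsilon^2$ by~\eqref{e:key}. Thus $E(s)=0$, and
$s\in S(\Gamma)$ by~\eqref{e:zero}.
\end{proof}

\section{An example and concluding remarks}\label{s:rem}

We first explain the nonemptiness assumption in Theorem~\ref{t:main}.

\begin{example}\label{ex:empty}
Let $N=2$ and $(f_1,f_2)=(q+1,q)$. Both proximal mappings equal $\frac12\Id$, so
Theorem~\ref{t:main}\ref{b:prox} holds. However, $D(x)=q(x_1-x_2)+1$, so
$\Gamma=\varnothing$ and \ref{b:env} fails. The proof in~\cite{BBPW} uses a point
of $S(\Gamma)$ to pass from \ref{b:prox} to \ref{b:env}. Ours needs the assumption
only for that same implication.
\end{example}

\begin{remark}
The envelope theorem \cite[Theorem~4.1]{BBPW} states that $D\geq0$ if and only if
$E\geq0$, and that \eqref{e:zero} then holds. Its first assertion also follows
from~\eqref{e:key}, since taking the infimum over $s$ gives $\inf E=\inf D$. The
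original proof conjugates both sides of an inequality on $H^N$, using a formula
for the conjugate of $q\circ S$. It then treats the two directions
of~\eqref{e:zero} separately, by means of the equality case in the Fenchel--Young
inequality, differentiation at a contact point and Moreau's decomposition.
Identity~\eqref{e:square} replaces all of these steps. Moreover, our proof of
Theorem~\ref{t:main} uses neither Theorem~\ref{t:minty} nor the surjectivity half
of Minty's theorem, and it does not need to know in advance that a $c$-conjugate
tuple exists.
\end{remark}

\begin{remark}
An essentially smooth, proper, lower semicontinuous convex function on $\RR^n$ is
differentiable on the interior of its domain and has no subgradients elsewhere
\cite[Theorem~26.1]{Roc}. Theorem~\ref{t:smooth} therefore contains
\cite[Theorem~4.6]{BBPW}, where $H=\RR^n$ and $N=3$, as well as Lim's extension to
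all $N$ \cite[Theorem~1.4]{Lim}. Both earlier proofs rely on a formula for the
conjugate of a difference and on a finite-dimensional theorem that deduces the
convexity of a function from the smoothness of its conjugate. Neither is needed
here. The smoothness assumption cannot simply be dropped: Lim~\cite{Lim}
constructs a $c$-conjugate triple on $\RR^2$ with $S(\Gamma)\neq\RR^2$.
\end{remark}

\end{document}
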